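\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{tikz}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{A short proof of percolation on randomly stretched lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Delete each row and each column of edges of the square lattice independently with probability $\rho$, and run Bernoulli bond percolation with parameter $p$ on what is left.
  Hoffman proved that there is an infinite cluster when $\rho$ and $1-p$ are small, and Hil\'ario, S\'a, Sanchis and Teixeira gave a proof with explicit constants.
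  We give a much shorter proof, which covers the larger range $\rho \leq 10^{-7}$, $p \geq 1-10^{-6}$.
  It rests on a coarse-graining under which the weights of the defects remain i.i.d.
  The environment is then controlled by one exponential moment, and the percolation process by combining rectangle crossings in series and in parallel.
  The only outside inputs are planarity and the Harris inequality.
\end{abstract}

\section{Introduction}

For Bernoulli percolation on $\Z^2$, the existence of a supercritical phase follows from counting dual circuits.
This argument breaks down when the medium has defects that extend along entire lines, since a dual path can follow a deep defect for a long time at little cost.

A basic example is the randomly stretched lattice of Jonasson, Mossel and Peres \cite{JMP}.
Fix $\rho \in [0,1)$.
Each of the lines $\{x=i\}$ and $\{y=j\}$, with $i,j \in \Z$, is selected independently with probability $\rho$, and all edges of $\Z^2$ contained in a selected line are deleted.
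Each edge of the remaining graph $\mathcal{G}$ is then open with probability $p$, independently of the others.
We write $\PP$ for the joint law of the graph and the percolation.

Hoffman \cite{Hof} confirmed a conjecture from \cite{JMP} by showing that this model percolates for some $\rho>0$ and $p<1$.
Hil\'ario, S\'a, Sanchis and Teixeira \cite[Theorem~1.1]{HSST} proved that the origin lies in an infinite cluster with positive probability whenever
\begin{equation}
  \label{e:old_range}
  \rho \leq L^{-16} \quad \text{and} \quad p \geq (1-L^{-10})^{1/4}, \qquad \text{where } L = 10^6.
\end{equation}
The purpose of this article is to give a short and self-contained proof of the following statement, which contains theirs.

\begin{theorem}
  \label{t:main}
  If $\rho \leq 10^{-7}$ and $p \geq 1-10^{-6}$, then
  \begin{equation}
    \PP\big[(0,0) \leftrightarrow \infty\big] \geq 4/5.
  \end{equation}
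\end{theorem}

\begin{remark}
  \begin{enumerate}[\quad a)]
  \item Condition \eqref{e:old_range} implies $\rho \leq 10^{-96}$ and $p \geq 1-10^{-60}$, so it is covered by Theorem~\ref{t:main}.
  \item Our constants were chosen to keep the arithmetic short and are not meant to be sharp.
  \end{enumerate}
\end{remark}

Let us explain where the simplification comes from.
We know of three earlier proofs of Hoffman's theorem.
Those of Hoffman \cite{Hof} and of de Lima, Sidoravicius and Vares \cite{LSV} merge nearby defects into a hierarchy of weighted clusters, whose law then has to be estimated.
In \cite{LSV}, both this grouping and the main inductive estimate come from the work of Kesten, Sidoravicius and Vares \cite{KSV}.
The proof in \cite{HSST} uses a deterministic paving instead.
There, two bad intervals can be adjacent, so one has to keep track of the set of points reached between them.
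This leads to fractal sets of starting points, and to separate estimates on how these sets thin out, regroup and recover.
The environment requires a further induction, on the joint law of the weight of a defect and the scale at which it was formed.

We cut the sequence of gaps into blocks, keep the blocks that carry no weight, and regard everything between two consecutive kept blocks as a single new gap.
This has two consequences.
The kept blocks are renewal times, so the new gaps are again i.i.d.\ and their history can be forgotten.
Also, every gap has a good region of the current scale on each side, inside which crossings can be glued.
Hence we never need to know which points a crossing reaches.

\bigskip

The same induction, started from other initial data, gives two further statements.
They refer to the formulation of the model in terms of i.i.d.\ gaps $\xi^x_i$ and $\xi^y_j$, recalled in Section~\ref{s:notation}.

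\begin{theorem}
  \label{t:general}
  One has $\PP[(0,0) \leftrightarrow \infty] > 0$ in each of the following cases:
  \begin{enumerate}[\quad a)]
  \item $\EE[e^{t\xi^x_0}]$ and $\EE[e^{t\xi^y_0}]$ are finite for some $t>0$, and $p<1$ is close enough to one;
  \item $p>1/2$, and the gaps are geometric as in \eqref{e:geometric} with $\rho>0$ small enough, depending on $p$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  For geometric gaps, both statements are noted in \cite{HSST} as consequences of additional block arguments, and a version of b) is proved in \cite{LSV}.
  When the gaps are unbounded in both directions, the moment condition in a) is necessary by \cite[Theorem~1.2]{HSST}.
  We do not revisit that result, nor the oriented models treated in \cite{HSST}.
\end{remark}

\paragraph{Related works.}
Several of our ingredients come from earlier papers.
Weights that add up when defects merge, and are discounted when there is room around them, appear in \cite{Hof,KSV,HSST}.
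The geometry closest to ours is that of \cite{LSV}, where good regions are the sites of a renormalized lattice and bad layers are its bonds.
Passing a bad column by many independent attempts is a standard device when only one direction is disordered, see \cite{BDS,HSST19}.
The chain of rectangles in Section~\ref{s:proof} is classical and is also used in \cite{HSST}.

Our recursion for the weights takes a sum, subtracts a constant and keeps the positive part.
It is a variant of the recursion of Collet, Eckmann, Glaser and Martin \cite{CEGM} and of Derrida and Retaux \cite{DR}; see \cite{AHM} for a geometric number of summands.
Generating functions are the usual tool in that subject, and Lemma~\ref{l:environment} is an easy estimate of this kind.

Hoffman's theorem has been applied to continuum percolation on a Manhattan grid \cite{JJV} and to sparsely reinforced percolation \cite{BSSS}.
Isotropic Poisson lines were recently treated in \cite{HJ}, by a decoupling that relies on the directions of the lines being spread out.

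\paragraph{Overview of the proofs.}
At scale $k$, each axis carries a sequence of disjoint intervals, called streets, and each gap between consecutive streets has an integer weight.
The induction hypothesis says that a gap of weight $h$ is crossed, inside any perpendicular street, with probability at least $(1-8^{-k})2^{-h}$.

A street of scale $k+1$ is made of $4^k$ streets of scale $k$.
When several gaps are crossed in series, their weights add.
A new street allows $4^k$ attempts in parallel, and this is enough to lower the total weight by $k$.
As for the environment, we follow the quantity $\EE[16^h; h>0]$.
Adding up weights multiplies it by a factor of order $4^k$, while subtracting $k$ divides it by at least $16^k$.
Gaps of positive weight therefore become rapidly rarer.

\paragraph{Organization of the paper.}
Section~\ref{s:notation} fixes the notation.
Sections~\ref{s:environment} and~\ref{s:traversal} carry out the induction step for the environment and for the crossings, respectively.
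Theorem~\ref{t:main} is proved in Section~\ref{s:proof} and Theorem~\ref{t:general} in Section~\ref{s:general}.
Section~\ref{s:open} contains two questions.

\section{The model and notation}
\label{s:notation}

Write $\Z_+ = \{0,1,2,\dots\}$.
The \emph{environment} consists of two independent i.i.d.\ sequences $(\xi^x_i)_{i \geq 0}$ and $(\xi^y_j)_{j \geq 0}$ with values in $\Z_+$.
Given the environment, let $P$ be the law under which the edges of the quadrant $\Z_+^2$ are independent and
\begin{equation}
  \label{e:model}
  P\big[\{(i,j),(i+1,j)\} \text{ is open}\big] = p^{\xi^x_i+1}, \qquad
  P\big[\{(i,j),(i,j+1)\} \text{ is open}\big] = p^{\xi^y_j+1}.
\end{equation}
We keep the symbols $\PP$ and $\EE$ for the joint law and its expectation.

To relate this to $\mathcal{G}$, condition on the event that neither coordinate axis is deleted, which has probability $(1-\rho)^2$.
Number the surviving vertical lines in $\{x \geq 0\}$ by $0,1,2,\dots$ and let $\xi^x_i$ count the deleted lines between lines $i$ and $i+1$.
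Define $\xi^y_j$ likewise.
These variables are independent, with
\begin{equation}
  \label{e:geometric}
  \PP[\xi^x_i \geq n] = \PP[\xi^y_j \geq n] = \rho^n, \qquad n \in \Z_+.
\end{equation}
Regard the segment between two neighboring intersections of surviving lines as one edge, open when all its unit edges are open.
This gives exactly \eqref{e:model}, and we work with that model from now on.

An \emph{interval} is a finite non-empty set of consecutive elements of $\Z_+$.
For intervals $I$ and $J$, a \emph{horizontal crossing} of $I \times J$ is an open path in $I \times J$ from $\{\min I\} \times J$ to $\{\max I\} \times J$.
A single vertex counts as a path.
We denote by $\cH(I,J)$ the event that such a crossing exists.
\emph{Vertical crossings} of $I \times J$ and the event $\cV(I,J)$ are defined analogously.

We use two classical facts.
The first is the Harris inequality \cite{Har}: under a product measure, increasing events $A_1,\dots,A_n$ satisfy $P[\bigcap_i A_i] \geq \prod_i P[A_i]$.
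The second is that a horizontal and a vertical crossing of the same rectangle share a vertex.
Applying this to sub-paths that cross $I' \times J$, we see that
\begin{equation}
  \label{e:planar}
  \begin{gathered}
    \text{if $I' \subseteq I$ and $J \subseteq J'$, then every horizontal crossing of $I \times J$}\\
    \text{meets every vertical crossing of $I' \times J'$.}
  \end{gathered}
\end{equation}

\section{Environment}
\label{s:environment}

This section concerns a single coordinate axis and involves no percolation.

\begin{definition}[Layouts]
  A \emph{layout} is a sequence $(S_i,h_i)_{i \geq 0}$, where the \emph{streets} $S_i$ are intervals with $\max S_i < \min S_{i+1}$ and the \emph{weights} $h_i$ belong to $\Z_+$.
  The \emph{span} of a finite family of streets is the smallest interval containing them.
  The span of $S_i$ and $S_{i+1}$ is denoted by $S_{i,i+1}$.
\end{definition}

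The weight $h_i$ will measure the cost of going from $S_i$ to $S_{i+1}$.

\paragraph{Coarsening a layout at scale $k$.}
Let $N = 4^k$.
For $b \geq 0$, \emph{block} $b$ consists of the $N$ streets $S_i$ with $bN \leq i < (b+1)N$, and its weight is
\begin{equation}
  W_b = \sum_{bN \leq i < (b+1)N} h_i.
\end{equation}
The block is \emph{good} if $W_b = 0$ and \emph{bad} otherwise.
Suppose that there are infinitely many good blocks $b_0 < b_1 < \cdots$.
The \emph{$k$-coarsening} of the layout is the layout $(S'_n,h'_n)_{n \geq 0}$ in which $S'_n$ is the span of block $b_n$ and
\begin{equation}
  \label{e:coarsening}
  h'_n = \max\{D_n - k,\, 0\}, \qquad \text{where} \quad D_n = \sum_{b_n < b < b_{n+1}} (W_b+1).
\end{equation}
In particular, $D_n = 0$ when the good blocks $b_n$ and $b_{n+1}$ are adjacent.

\paragraph{Controlling the weights.}
For a random variable $Z$ with values in $\Z_+$, let
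\begin{equation}
  \Phi(Z) = \EE\big[16^Z \mathbf{1}_{\{Z>0\}}\big].
\end{equation}

\begin{definition}[Light layouts]
  A random layout is \emph{$k$-light} if its weights are i.i.d.\ and $\Phi(h_0) \leq 8^{-k}$.
\end{definition}

\begin{lemma}[Environment]
  \label{l:environment}
  Let $k \geq 6$ and consider a $k$-light layout.
  Then each block is bad with probability at most $2^{-k}$.
  Moreover, the $k$-coarsening is almost surely defined, and it is $(k+1)$-light.
\end{lemma}

\begin{proof}
  The variables $W_b$ are i.i.d.\ and $\PP[W_0>0] \leq N\Phi(h_0) \leq 2^{-k}$.
  So there are almost surely infinitely many good blocks.
  Since the $b_n$ are stopping times, the strings $(W_b)_{b_n < b \leq b_{n+1}}$, $n \geq 0$, are independent, and each has the law of $(W_0,W_1,\dots)$ stopped at its first zero.
  Hence the new weights are i.i.d.

  Decomposing according to which $r$ of the $N$ weights in a block are positive, we get
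  \begin{equation}
    \label{e:block}
    \Phi(W_0) \leq \sum_{r=1}^N \binom{N}{r} \Phi(h_0)^r \leq (1+8^{-k})^{4^k} - 1 \leq e^{2^{-k}} - 1 \leq 2^{1-k} \leq \frac{1}{32}.
  \end{equation}
  Decomposing according to the number $m$ of bad blocks between $b_0$ and $b_1$, we get
  \begin{equation}
    \label{e:run}
    \Phi(D_0) = \PP[W_0=0] \sum_{m \geq 1} \big(16\,\Phi(W_0)\big)^m \leq \sum_{m \geq 1} 2^{-m} = 1.
  \end{equation}
  Therefore $\Phi(h'_0) \leq 16^{-k}\,\Phi(D_0) \leq 16^{-k} \leq 8^{-(k+1)}$.
\end{proof}

\section{Traversal of gaps}
\label{s:traversal}

In this section the environment is fixed, and so are two layouts: $(S_i,h_i)_{i \geq 0}$ on the horizontal axis and $(T_j,g_j)_{j \geq 0}$ on the vertical axis.

\begin{definition}[Passable pairs]
  \label{d:passable}
  The pair of layouts is \emph{$k$-passable} if, for all $i,j \geq 0$,
  \begin{align}
    P\big[\cH(S_i,T_j)\big] &\geq 1-8^{-k}, &
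    P\big[\cH(S_{i,i+1},T_j)\big] &\geq (1-8^{-k})\,2^{-h_i}, \label{e:horizontal}\\
    P\big[\cV(S_i,T_j)\big] &\geq 1-8^{-k}, &
    P\big[\cV(S_i,T_{j,j+1})\big] &\geq (1-8^{-k})\,2^{-g_j}. \label{e:vertical}
  \end{align}
\end{definition}

The definition is symmetric in the two axes, so every bound on horizontal crossings below has a vertical counterpart.

\begin{lemma}[Crossings in series]
  \label{l:series}
  Let $k \geq 6$ and suppose that the pair is $k$-passable.
  Let $I$ be the span of $m \geq 1$ consecutive blocks of the horizontal layout, of total weight $W$.
  Then, for every $j$,
  \begin{equation}
    \label{e:series}
    P\big[\cH(I,T_j)\big] \geq (1-2^{1-k})^m\, 2^{-W} \geq 2^{-m-W}.
  \end{equation}
\end{lemma}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=.9]
    \foreach \x/\lab in {0/{S_a},2.5/{S_{a+1}},7/{S_{a+2}},9.5/{S_c}}{
      \fill[black!12] (\x,0) rectangle ++(1.5,1.6);
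      \node[below] at (\x+.75,0) {$\lab$};}
    \draw (0,0) rectangle (11,1.6);
    \node[left] at (0,.8) {$T_j$};
    \draw[thick] plot[smooth] coordinates {(0,.4) (1.3,.6) (2.6,.3) (4,.5)};
    \draw[thick] plot[smooth] coordinates {(2.5,1.2) (4.3,1) (6.2,1.3) (8.5,1.1)};
    \draw[thick] plot[smooth] coordinates {(7,.4) (8.4,.6) (9.7,.3) (11,.6)};
    \draw[thick,red] plot[smooth] coordinates {(3.2,0) (3.4,.6) (3.1,1.1) (3.3,1.6)};
    \draw[thick,red] plot[smooth] coordinates {(7.8,0) (7.6,.6) (7.9,1.1) (7.7,1.6)};
  \end{tikzpicture}
  \caption{The crossings of two consecutive gaps both traverse the street between them, where a vertical crossing joins them.}
  \label{f:series}
\end{figure}

\begin{proof}
  Let $S_a,\dots,S_c$ be the $mN$ streets in these blocks.
  Consider the events $\cH(S_{i,i+1},T_j)$ for $a \leq i < c$ and $\cV(S_i,T_j)$ for $a < i < c$.
  By \eqref{e:planar}, together they imply $\cH(I,T_j)$, see Figure~\ref{f:series}.
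  They are increasing and there are fewer than $2mN$ of them, so the Harris inequality gives
  \[
    P\big[\cH(I,T_j)\big] \geq (1-8^{-k})^{2mN}\, 2^{-W}.
  \]
  Finally, $(1-8^{-k})^{2N} \geq 1 - 2 \cdot 4^k \cdot 8^{-k} = 1-2^{1-k} \geq 1/2$.
\end{proof}

\begin{lemma}[Crossings in parallel]
  \label{l:parallel}
  Let $k \geq 6$.
  If the pair is $k$-passable and both $k$-coarsenings are defined, then these form a $(k+1)$-passable pair.
\end{lemma}

\begin{proof}
  By symmetry it suffices to check \eqref{e:horizontal}.
  Let $(I,h)$ be either $(S'_n,0)$ or $(S'_{n,n+1},h'_n)$.
  In the first case $I$ is the span of one good block, so $m+W = 1$ in \eqref{e:series}.
  In the second case it is the span of the blocks $b_n,\dots,b_{n+1}$, so $m+W = D_n+2 \leq h+k+2$.
  In both cases,
  \[
    P\big[\cH(I,T_j)\big] \geq 2^{-h-k-2} \quad \text{for every } j.
  \]
  A street $T'$ of the coarsened vertical layout contains $4^k$ disjoint streets $T_j$.
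  The corresponding events $\cH(I,T_j)$ are independent, and each of them implies $\cH(I,T')$.
  Thus
  \begin{equation}
    P\big[\cH(I,T')\big] \geq 1 - \exp\big(-2^{k-2}\, 2^{-h}\big) \geq \big(1-\exp(-2^{k-2})\big)\, 2^{-h},
  \end{equation}
  where the last step holds because $t \mapsto 1-\exp(-2^{k-2}t)$ is concave and vanishes at $0$.

  It remains to see that $\exp(-2^{k-2}) \leq 8^{-(k+1)}$.
  For $k=6$ this reads $e^{16} \geq 8^7$, which is true.
  Each time $k$ increases by one, the left side is squared while the right side is only divided by $8$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}
\label{s:proof}

Iterating Lemmas~\ref{l:environment} and~\ref{l:parallel} gives the following criterion.

\begin{proposition}
  \label{p:criterion}
  Let $(S_i,h_i)_{i \geq 0}$ and $(T_j,g_j)_{j \geq 0}$ be $6$-light layouts, determined by the environment, which almost surely form a $6$-passable pair.
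  Then
  \begin{equation}
    \PP\big[S_0 \times T_0 \text{ meets an infinite open cluster}\big] \geq 7/8.
  \end{equation}
\end{proposition}

\begin{proof}
  Call these the layouts of scale $6$, and for $k \geq 6$ let the layouts of scale $k+1$ be the $k$-coarsenings of those of scale $k$.
  By Lemmas~\ref{l:environment} and~\ref{l:parallel}, the layouts of scale $k$ are $k$-light and almost surely form a $k$-passable pair.
  Let $X_k$ and $Y_k$ be their first streets, so that $X_6 = S_0$ and $Y_6 = T_0$.

  By Lemma~\ref{l:environment}, with probability at least $1 - 2\sum_{k \geq 6} 2^{-k} = 15/16$, block $0$ is good on both axes at every scale.
  Fix such an environment.
  Then $X_{k+1}$ is the span of block $0$ of scale $k$.
  So it contains $X_k$, has the same minimum, and has at least $4^k$ elements.
  The same holds for $Y_{k+1}$ and $Y_k$.
  Define
  \[
    A_k =
    \begin{cases}
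      \cH(X_{k+1},Y_k), & \text{if $k$ is even},\\
      \cV(X_k,Y_{k+1}), & \text{if $k$ is odd}.
    \end{cases}
  \]
  Lemma~\ref{l:series} with $m=1$ and $W=0$ gives $P[A_k] \geq 1-2^{1-k}$.
  Hence all the events $A_k$, $k \geq 6$, occur with $P$-probability at least $15/16$.
  In that case, by \eqref{e:planar}, the crossing given by $A_k$ meets the one given by $A_{k+1}$ for every $k$.
  The union of these crossings is connected and infinite, and the first of them starts in $X_6 \times Y_6$.
  Since $(15/16)^2 \geq 7/8$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Take $(S_i,h_i) = (\{i\},\xi^x_i)$ and $(T_j,g_j) = (\{j\},\xi^y_j)$.
  These layouts are $6$-light because, by \eqref{e:geometric},
  \[
    \Phi(\xi^x_0) = \Phi(\xi^y_0) \leq \sum_{n \geq 1} (16\rho)^n \leq 2 \cdot 10^{-6} < 8^{-6}.
  \]
  They also form a $6$-passable pair.
  Indeed, $S_i \times T_j$ is a single vertex, so it is always crossed.
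  The rectangle $S_{i,i+1} \times T_j$ is a single edge, open with probability $p^{h_i+1} \geq (1-8^{-6})\,2^{-h_i}$, and likewise in the vertical direction.

  By Proposition~\ref{p:criterion}, the origin is connected to infinity with probability at least $7/8$ in the model \eqref{e:model}.
  On $\mathcal{G}$, this probability is therefore at least $\frac78 (1-\rho)^2 \geq \frac45$.
\end{proof}

\section{Proof of Theorem~\ref{t:general}}
\label{s:general}

In each case we only have to choose layouts to which Proposition~\ref{p:criterion} applies.
We describe the horizontal one; the vertical one is built in the same way.

\begin{proof}[Proof of a)]
  Take $S_i = \{i\}$ and $h_i = \lfloor \xi^x_i/M \rfloor$, for an integer $M \geq t^{-1}\log 16$.
  Then
  \[
    \Phi(h_0) \leq \EE\big[e^{t\xi^x_0}\, \mathbf{1}_{\{\xi^x_0 \geq M\}}\big],
  \]
  so we can fix $M$ large enough that both layouts are $6$-light.
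  If $p^M \geq 1-8^{-6}$, then $p^{\xi^x_i+1} \geq p^{M(h_i+1)} \geq (1-8^{-6})\,2^{-h_i}$, so the pair is $6$-passable.
\end{proof}

\begin{proof}[Proof of b)]
  We use the following form of Kesten's theorem \cite{Kes}, see also \cite[Chapter~3]{BR}.
  In homogeneous bond percolation on $\Z^2$ with $p>1/2$, the probability that a rectangle of $2\ell \times \ell$ vertices is crossed in the long direction tends to one as $\ell \to \infty$.
  Fix $\ell$ for which this probability is at least $1-8^{-6}$.
  The same bound then holds for an $\ell \times \ell$ square.

  Apply the construction of Section~\ref{s:environment} to the layout $(\{i\},\xi^x_i)_{i \geq 0}$, but with blocks of size $N = \ell$ and with new weights $h'_n = 3\ell D_n$.
  These weights are i.i.d., and the decompositions used in \eqref{e:block} and \eqref{e:run} give
  \[
    \Phi(h'_0) \leq \sum_{m \geq 1} \beta^m, \qquad \text{where} \quad \beta = 16^{3\ell} \Big( \big(1+\Phi(3\ell\xi^x_0)\big)^\ell - 1 \Big).
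  \]
  Since $\Phi(3\ell\xi^x_0) \leq \sum_{n \geq 1} (16^{3\ell}\rho)^n$, the new layouts are $6$-light for small $\rho$.

  Let $T'$ be a new vertical street.
  All edges of $S'_n \times T'$ have parameter $p$, and so do those of $S'_{n,n+1} \times T'$ when $D_n = 0$.
  For these rectangles, the bounds \eqref{e:horizontal} with $k=6$ follow from the choice of $\ell$.
  If instead $S'_n$ and $S'_{n+1}$ are separated by $m \geq 1$ bad blocks of total weight $W$, then any fixed row of $S'_{n,n+1} \times T'$ is open with probability at least $p^{(m+2)\ell+W} \geq 2^{-3\ell(m+W)} = 2^{-h'_n}$.
  So the pair is $6$-passable.

  By Proposition~\ref{p:criterion}, for a set of environments of positive probability there is a vertex $z$ with $P[z \leftrightarrow \infty] > 0$.
  A fixed path from the origin to $z$ is open with positive probability, and the Harris inequality finishes the proof.
\end{proof}

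\section{Open problems}
\label{s:open}

The independence of the gaps enters the induction only through Lemma~\ref{l:environment}.
Which mixing conditions on stationary gaps with exponential tails can replace it?

Let $p_c(\rho)$ denote the critical parameter of $\mathcal{G}$.
It is at least $1/2$ by \cite{Har}, so Theorem~\ref{t:general} gives $p_c(\rho) \to 1/2$ as $\rho \to 0$.
Our argument does not identify the rate.
What is the order of $p_c(\rho) - 1/2$?

\end{document}
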